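\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}[1]{\mathsf{#1}}
\newcommand{\capop}{\operatorname{cap}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{One-clock energy games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a timed energy game, a controller must keep a battery from running out,
whatever its environment does.
Decidability of these games with one clock was left open in 2008.
We prove that they are decidable, with arbitrary rates and updates,
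both for an unlimited battery and for one that saturates at a finite capacity.
We construct the set of winning configurations and the most permissive
winning strategy.
The same technique shows that one-clock mean-payoff games have rational,
computable values.
If the model is extended so that urgent locations can recharge a finite battery,
the problem becomes undecidable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Weighted timed automata extend timed automata~\cite{AD94} with a quantity
that grows or shrinks at a rate fixed by the current location.
When this quantity is the charge of a battery, the basic question is whether
a controller can keep it non-negative forever.
Bouyer, Fahrenberg, Larsen, Markey and Srba~\cite{BFLMS08} posed the question
in three forms.
In the \emph{lower-bound} problem the battery is unlimited.
In the \emph{lower-weak-upper-bound} problem it has a capacity $b$,
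and any surplus is lost.
In the \emph{interval-bound} problem, exceeding $b$ is a failure.
With one clock, they solved the first two problems in the absence of an opponent,
and proved the third undecidable for games.
They left the first two open for one-clock games.

The closest progress concerns one-clock games with a reachability objective,
whose values were shown computable by Monmege, Parreaux and Reynier~\cite{MPR25}.
For an unlimited battery, their theorem yields the infimum of the sufficient
initial charges (see Section~\ref{sec:related}).
It does not say whether the infimum itself suffices,
and it does not cover a finite battery,
whose charge is not a sum of weights.

\paragraph{Energy games.}
Consider a sensor with a battery of capacity $2$, which must deliver a report
by time $1$.
It can spend one unit on a relay.
Alternatively, it can take a recharge of $2$ units, spend $2$ units to open a
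solar panel, gain $4$ units per unit of time, and spend $2$ units to transmit at
time $1$:
\begin{equation}\label{eq:sensor}
  \loc{idle}\xrightarrow{x\le1,\;-1}\loc{done}
  \qquad\quad
  \loc{idle}\xrightarrow{x\le1,\;+2}\loc{ready}
  \xrightarrow{x\le1,\;-2}\loc{panel}
  \xrightarrow{x=1,\;-2}\loc{done}
\end{equation}
The charge needed in $\loc{idle}$ is $0$ when $x\le\frac12$,
and $1$ when $\frac12<x\le1$.
So it jumps at an instant that occurs in no guard.
With an unlimited battery it would be the continuous function
$\min(1,\max(0,4x-2))$.
In a game with cycles, each jump can cause further jumps at earlier instants.
Bounding their number is the main difficulty of the problem.

\paragraph{Kinds.}
Our starting point is the method by which Bartoletti, Cimoli and
Murgia~\cite{BCM17} decide whether a timed session type has a compliant partner.
They attach to each type a \emph{kind}: the set of clock valuations from which
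some partner exists, characterised as a greatest fixed point.
Strengthening guards with the kinds of the continuations gives one canonical
partner, which works whenever any partner does.
The fixed point ranges over arbitrary sets of valuations,
but it is computable because it lies in a much smaller family,
the finite lattice of zones.

We follow the same plan, with kinds that also constrain the charge.
A finite lattice is no longer available.
We show instead that the fixed point lies in a family described by a
\emph{bounded number of real parameters}.
Linear arithmetic can quantify over such a family,
and so it can single out the fixed point without iterating towards it.

\paragraph{Contributions.}
Our results are the following.
\begin{enumerate}
\item One-clock energy games are decidable, in \textsc{NExpTime},
  for finite and for infinite capacity (Theorem~\ref{th:decidable}).
  This answers both questions of~\cite{BFLMS08}.
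  We allow strict guards, and discrete updates of either sign.
\item The winning configurations and the most permissive winning strategy
  are described by rational linear constraints, which can be computed
  (Theorems~\ref{th:complete} and~\ref{th:decidable}).
\item The value of a one-clock mean-payoff game with arbitrary rates is
  rational and computable (Theorem~\ref{th:mp}).
  Guha, Jurdzi\'nski, Krishna and Trivedi~\cite{GJKT16} had solved these games
  for binary rates.
\item One-clock games are often extended with \emph{urgent} locations,
  where time cannot pass.
  Our results hold for this extension too, unless an edge leaving an urgent
  location recharges a finite battery without resetting the clock.
  This exception cannot be removed: with such edges the problem is undecidable
  (Theorem~\ref{th:undecidable}).
\end{enumerate}

\paragraph{Structure of the paper.}
Section~\ref{sec:games} defines the games.
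Section~\ref{sec:kinds} introduces kinds and the canonical strategy,
and Section~\ref{sec:comput} shows how to compute them.
Section~\ref{sec:mp} treats mean payoff,
and Section~\ref{sec:undec} proves the undecidability result.
Earlier work is discussed in Section~\ref{sec:related}.
Proofs omitted from the main text are in
Appendices~\ref{app:comput} and~\ref{app:undec}.

\section{Energy games: syntax and semantics}\label{sec:games}

For $S\subseteq\R$ and $c\in\R$, let $S+c=\{e+c\mid e\in S\}$.
An \emph{up-set} is an upward closed subset of $\R$,
that is, one of $\emptyset$, $(c,\infty)$, $[c,\infty)$ and $\R$.
The players are Alice (the controller) and Bob (the environment).

\begin{defi}[\textbf{Energy game}]
A \emph{one-clock energy game} consists of:
\begin{itemize}
\item a finite set of \emph{locations}. Each location $\ell$ is owned by one
  player, has a \emph{rate} $r_\ell\in\Z$, and may be marked as \emph{urgent};
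\item a finite set of \emph{edges} $a=(\ell,g,w,\ell')$, some of which are marked
  as \emph{resetting}. The \emph{guard} $g\subseteq\Rp$ is an interval with
  endpoints in $\N\cup\{\infty\}$, and $w\in\Z$ is the \emph{update};
\item a \emph{capacity} $b\in\N\cup\{\infty\}$.
\end{itemize}
\end{defi}

Numbers are written in binary.
We let $M\ge1$ be an integer bounding the finite endpoints of the guards.
We write $y[a]$ for $0$ if $a$ is resetting, and for $y$ otherwise.
Location invariants can be absorbed into the guards,
and rational energy data can be scaled to integers.

\begin{defi}[\textbf{Semantics}]
A \emph{configuration} is a triple $(\ell,x,e)$ with $x,e\in\Rp$ and $e\le b$.
A \emph{move} from $(\ell,x)$ is a pair $(y,a)$, where $a=(\ell,g,w,\ell')$,
$y\in g$, $y\ge x$, and $y=x$ if $\ell$ is urgent.
It is chosen by the owner of $\ell$. Let:
\[
  e_1=\min\bigl(b,\;e+r_\ell(y-x)\bigr)
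  \qquad\qquad
  e_2=\min(b,\;e_1+w)
\]
The move \emph{fails} if $e_1<0$ or $e_2<0$.
Otherwise it leads to $(\ell',y[a],e_2)$.
Alice loses a play if some move fails, or if it is her turn and she has no move.
She wins all other maximal plays.
She \emph{wins from} a configuration if she has a (history-dependent) strategy
that wins all plays from it.
\end{defi}

The objective is pure safety: it does not require time to diverge.

\begin{defi}[\textbf{Regular game}]\label{def:regular}
An \emph{instant recharge} is a non-resetting edge which leaves an urgent location
and has a positive update.
A game is \emph{regular} if $b=\infty$, or if it has no instant recharges.
\end{defi}

Every game without urgent locations is regular,
and so is every game without updates.
In particular, the games of~\cite{BFLMS08} are regular.

\section{Kinds and the canonical strategy}\label{sec:kinds}

A \emph{kind} $K$ assigns a set $K_\ell(x)\subseteq\R$ to each location $\ell$
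and clock value $x$.
Kinds are ordered by pointwise inclusion.
The battery is modelled by the operator
\[
  C(S)=\{e\ge0\mid \min(e,b)\in S\}.
\]
We write $\bigodot$ for $\bigcup$ at Alice's locations and for $\bigcap$ at Bob's.
An empty intersection is $\R$.

\begin{defi}[\textbf{Kind equations}]
The \emph{kind equations} of a game are the following,
for all locations $\ell$ and edges $a=(\ell,g,w,\ell')$:
\begin{align}
  K_\ell(x) &= C\Bigl(\,\bigodot\nolimits_{a\text{ leaving }\ell} Y_a(x)\Bigr)
    \label{eq:K}\\
  Y_a(x) &= \bigodot\nolimits_{y\,:\,(y,a)\text{ is a move from }(\ell,x)}
    \bigl(N_a(y)-r_\ell(y-x)\bigr) \label{eq:Y}\\
  N_a(y) &= C\bigl(K_{\ell'}(y[a])-w\bigr) \label{eq:N}
\end{align}
Substituting~\eqref{eq:N} and~\eqref{eq:Y} into~\eqref{eq:K} gives a monotone
operator $F$ on kinds.
We denote the greatest solution by $K^*,Y^*,N^*$,
and we call $K^*$ the \emph{kind of the game}.
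\end{defi}

By the Knaster--Tarski theorem~\cite{Tarski55}, $K^*$ exists and contains every
$K$ with $K\subseteq F(K)$.
We refer to this principle as \emph{coinduction}.

\begin{exa}
In~\eqref{eq:sensor}, let $\loc{done}$ belong to Bob and the other locations to
Alice. Let $\loc{panel}$ have rate $4$ and the others rate $0$.
For $x\le1$ we have $K^*_{\loc{panel}}(x)=[\max(0,4x-2),\infty)$.
The set $K^*_{\loc{panel}}(x)+2$ contains $b=2$ only if $x\le\frac12$.
Hence $K^*_{\loc{ready}}(x)$ is $[2,\infty)$ for $x\le\frac12$,
and is empty afterwards. This causes the jump in $\loc{idle}$.
\end{exa}

As in the canonical compliant of~\cite{BCM17},
we strengthen each of Alice's guards with the kind of its continuation.

\begin{defi}[\textbf{Canonical strategy}]
In a configuration $(\ell,x,e)$ of Alice, the \emph{canonical strategy} allows
exactly the moves $(y,a)$ such that $e+r_\ell(y-x)\in N^*_a(y)$.
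\end{defi}

The next two theorems show that no other strategy needs to be considered.

\begin{thm}[\textbf{Soundness}]\label{th:sound}
If $(\ell,x,e)$ is a configuration with $e\in K^*_\ell(x)$,
then Alice wins from it by choosing any moves allowed by the canonical strategy.
\end{thm}
\begin{proof}
Each set $K^*_{\ell'}(z)$ has the form $C(S)$.
So $e+r_\ell(y-x)\in N^*_a(y)$ holds iff the move $(y,a)$ does not fail and leads
to a configuration in $K^*$.
By~\eqref{eq:K} and~\eqref{eq:Y}, in a configuration in $K^*$ this holds for some
move if it is Alice's turn, and for all moves if it is Bob's.
\end{proof}

\begin{thm}[\textbf{Completeness}]\label{th:complete}
If Alice wins from $(\ell,x,e)$, then $e\in K^*_\ell(x)$.
Moreover, a winning strategy plays only moves allowed by the canonical one.
\end{thm}
\begin{proof}
Let $W_\ell(x)=C(\{e\mid\text{Alice wins from }(\ell,x,e)\})$.
In a winning configuration, the move chosen by a winning strategy
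(or every move, if it is Bob's turn) does not fail,
and it leads to a winning configuration.
Hence $W\subseteq F(W)$, and so $W\subseteq K^*$. Both claims follow.
\end{proof}

\begin{lem}\label{lem:basic}
Each $K^*_\ell(x)$ is an up-set, and it does not depend on $x$ for $x>M$.
\end{lem}
\begin{proof}
Both properties are preserved by $F$.
For either one, let $\hat K$ be the least kind containing $K^*$ which has it.
Then $F(\hat K)$ contains $K^*$ and has the property,
so $\hat K\subseteq F(\hat K)$. By coinduction, $\hat K=K^*$.
\end{proof}

\section{Computability of the canonical strategy}\label{sec:comput}

The following family of kinds takes the place of the zones of~\cite{BCM17}.

\begin{defi}[\textbf{Tame kind}]
A \emph{line} of slope $r$ is a map $x\mapsto S+rx$, where $S$ is an up-set.
A kind $K$ is \emph{$H$-tame} if $\Rp$ can be partitioned into at most $H$
intervals (possibly points), on each of which every $K_\ell$ is a line whose slope
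is $0$ or a rate of the game.
\end{defi}

\begin{thm}[\textbf{Tameness}]\label{th:tame}
There is a polynomial $p$ such that the kind of every regular game $G$ is
$2^{p(|G|)}$-tame.
If $b=\infty$, there is a computable bound which depends only on the numbers of
locations and edges, and which holds also for real rates and updates.
\end{thm}

We prove this theorem by rewriting the kind equations, on suitable intervals,
in a simpler format.
To \emph{cut} an open interval into \emph{pieces} is to remove finitely many
points from it. The pieces are the remaining open intervals.

\subsection{Waiting systems}

We can read a system of set equations as a monotone system of Boolean equations.
Its unknowns are statements such as ``$e\in K_\ell(x)$'', which we call
\emph{facts}.

\begin{lem}[\textbf{Locality}]\label{lem:local}
Let $X$ be the greatest solution of a monotone system, and let $\Omega$ be a set
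of facts. In the equations for $\Omega$, fix every fact outside $\Omega$ to its
truth value in $X$. The greatest solution of the resulting system is
$X\cap\Omega$.
\end{lem}
\begin{proof}
The set $X\cap\Omega$ is a solution, so the greatest solution $X'$ contains it.
Then $X'\cup X$ is a post-fixed point of the original system.
Hence $X'\subseteq X$.
\end{proof}

\begin{defi}[\textbf{Waiting system}]
A \emph{waiting system} on a bounded interval $J=(\alpha,\beta)$ has a finite set
of \emph{nodes}. Each node $v$ has an unknown $K_v:J\to2^\R$,
and an equation of one of four forms:
\begin{align*}
  K_v(x)&=\bigodot\nolimits_{(u,w)\in\mathrm{arcs}(v)}\bigl(K_u(x)+w\bigr)
    &&\text{(choice)}\\
  K_v(x)&=S_v+r_vx &&\text{(line)}\\
  K_v(x)&=(S_v+r_vx)\;\odot\;\bigodot\nolimits_{x\le y<\beta}
    \bigl(K_u(y)-r_v(y-x)\bigr) &&\text{(wait)}\\
  K_v(x)&=\capop(K_u(x))=\{e\mid\min(e,0)\in K_u(x)\} &&\text{(cap)}
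\end{align*}
Each choice or wait node is either a $\cup$-node or a $\cap$-node,
which determines $\odot$.
Here $S_v$ is an up-set, and $r_v\in\R$ is the \emph{slope} of $v$.
A choice node has a finite non-empty set of \emph{arcs} $(u,w)$,
with \emph{offsets} $w\in\R$.
A wait or cap node has the single arc $(u,0)$.
The system is \emph{plain} if it has no cap nodes,
and \emph{level} if all its offsets are $0$.
\end{defi}

Let $n$ be the total number of nodes and arcs, and let $m$ be the number of
distinct slopes.
Let $O$ be the set of sums of offsets along paths without repeated nodes,
including the empty path. Note that $|O|\le2^n$. We put:
\[
  B=(4n^2|O|)^{m+3}
\]
The next two propositions describe the greatest solution $K$ of a waiting system.
They are proved in Appendix~\ref{app:comput}.

\begin{prop}\label{prop:plain}
In a plain system, $J$ can be cut into at most $B$ pieces,
on each of which every $K_v$ is a line whose slope is $0$ or a slope of the system.
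\end{prop}

\begin{prop}\label{prop:level}
In a level system, $J$ can be cut into at most $B$ pieces,
on each of which the truth value of every fact $0\in K_v(x)$ is independent
of~$x$.
\end{prop}

\subsection{Tameness of the kind}

With a finite battery, the kind equations combine offsets with saturation,
so neither proposition applies directly.
We use them in turn.
First, a level system locates the instants at which saturation changes its effect.
Between these instants, the equations form a plain system.

The first step uses regularity.
An overflowing recharge erases a small deficit of energy,
which a level system cannot express.
However, the player who takes that recharge can also postpone it.
Its effect is therefore monotone in time, and a single cut makes it constant.

\begin{lem}[\textbf{Integer levels}]\label{lem:levels}
Let $G$ be regular, with $b<\infty$.
Then $(0,M)$ can be cut into $2^{|G|^{O(1)}}$ pieces, on each of which the truth
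value of $k\in K^*_\ell(x)$ is independent of $x$, for all $\ell$ and all $k\in\Z$.
\end{lem}
\begin{proof}
By the definition of $C$, it suffices to consider $k\in\{0,\dots,b\}$.
Let $R\ge1$ be an integer bounding the absolute values of the rates.
Cut $(0,M)$ at the multiples of $1/(3R)$, and fix one of the resulting windows
$(\alpha_0,\beta_0)$.
Each guard contains the window or is disjoint from it.

Let $a=(\ell,g,w,\ell')$ be a non-resetting edge whose guard contains the window.
We say that $(k,a)$ \emph{overflows} if $k+w>b$.
In that case $w>0$, so $\ell$ is not urgent.
For $|\xi|<1$, equation~\eqref{eq:K} for $\ell'$ makes~\eqref{eq:N} equivalent to:
\begin{equation}\label{eq:overflow}
  k+\xi\in N_a(y)\iff
  \begin{cases}
    k+\xi\ge0\ \text{ and }\ b\in K_{\ell'}(y) &\text{if $k+w>b$}\\
    \text{false} &\text{if $k+w<0$}
  \end{cases}
\end{equation}
Using~\eqref{eq:overflow} as the equation of these facts does not change the set
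of solutions.

For each such edge $a$, consider the statement
``$b\in K^*_{\ell'}(y)$ for some $y\in[x,\beta_0)$'',
with ``all'' in place of ``some'' if Bob owns $\ell$.
Its truth value is monotone in $x$. Cut the window where it changes,
and let $J=(\alpha,\beta)$ be one of the pieces.
Call $\xi$ \emph{near} at $x$ if $|\xi|\le R(x-\alpha)$.
Near values lie in $[-\frac13,\frac13]$,
and they stay near under delays within the window
and under the map $\xi\mapsto\min(\xi,0)$.

Suppose that $(k,a)$ overflows, that $k\ge1$, and that $\xi$ is near at $x\in J$.
The first conjunct in~\eqref{eq:overflow} then holds after every delay within the
window.
So the fact $k+\xi\in Y^*_a(x)$ is the disjunction (or conjunction) of the
statement above, which is constant on $J$,
with the contribution of the instants $y\ge\beta_0$, which is a line.
Thus there is a line $L^k_a$, of slope $r_\ell$,
which agrees with $Y^*_a-k$ on near values.

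We now build a level system on $J$ with nodes $K^k_\ell$, $Y^k_a$, $N^k_a$ for
$0\le k\le b$, and auxiliary nodes for subexpressions.
The fact $\xi\in K^k_\ell(x)$ stands for $k+\xi\in K_\ell(x)$,
and similarly for $Y$ and $N$.
Let $C^k(S)=S\cap[-k,\infty)$ for $k<b$, and $C^b(S)=\capop(S)\cap[-b,\infty)$.
\begin{itemize}
\item $K^k_\ell=C^k(\bigodot_a Y^k_a)$, with $a$ ranging over the edges leaving
  $\ell$.
\item If the guard of $a$ is disjoint from $J$, then $Y^k_a$ is the line
  $Y^*_a-k$. If $(k,a)$ overflows and $k\ge1$, it is the line $L^k_a$.
  In the remaining cases, $Y^k_a=N^k_a$ if $\ell$ is urgent.
  If $\ell$ is not urgent, $Y^k_a$ is a wait node on $N^k_a$ of slope $r_\ell$,
  with up-set $\bigodot_{y\in g,\,y\ge\beta}(N^*_a(y)-r_\ell y-k)$.
\item The node $N^k_a$ is present only when it is used. It is given by:
  \[
    N^k_a=\begin{cases}
      \text{the constant line }N^*_a-k &\text{if $a$ is resetting; otherwise:}\\
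      C^k(K^{k+w}_{\ell'}) &\text{if $0\le k+w\le b$}\\
      \emptyset &\text{if $k+w<0$}\\
      [0,\infty)\cap\capop(K^b_{\ell'}) &\text{if $k+w>b$ (and hence $k=0$)}
    \end{cases}
  \]
\end{itemize}
In this system, facts with near $\xi$ depend only on facts with near $\xi$.
Their equations are the kind equations, rewritten by~\eqref{eq:overflow},
with some facts fixed to their values in the greatest solution.
Apply Lemma~\ref{lem:local} to both systems.
It shows that the greatest solution of the level system satisfies
$\xi\in K^k_\ell(x)$ iff $k+\xi\in K^*_\ell(x)$, for all near $\xi$.
This includes $\xi=0$.

The system has $n=O((b+1)|G|)$, $m\le|G|+1$ and $O=\{0\}$.
So Proposition~\ref{prop:level} cuts $J$ into $2^{|G|^{O(1)}}$ suitable pieces.
The number of intervals $J$ is also $2^{|G|^{O(1)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tame}]
By Lemma~\ref{lem:basic}, $K^*_\ell$ is a line on $(M,\infty)$ and on each single
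point.
Cut $(0,M)$ at the endpoints of the guards and, if $b<\infty$,
as in Lemma~\ref{lem:levels}.
Let $J=(\alpha,\beta)$ be a piece.
By Lemma~\ref{lem:local}, we may fix all facts at instants outside $J$.
Then $N_a$ is a constant line for each resetting edge $a$.
Equation~\eqref{eq:Y} becomes a line if the guard is disjoint from $J$.
Otherwise it becomes $Y_a=N_a$ or a wait equation,
according to whether $\ell$ is urgent.

It remains to express $C$.
If $b=\infty$, then $C(S)=S\cap[0,\infty)$.
If $b<\infty$, the choice of $J$ ensures that each $K^*_\ell$ and each $N^*_a$
is either empty throughout $J$, or contains $[b,\infty)$ throughout $J$.
In the first case we replace its equation by the line $\emptyset$.
In the second we replace $C(S)$ by $(S\cup(b,\infty))\cap[0,\infty)$.
Both replacements only fix facts to their values in the greatest solution,
so Lemma~\ref{lem:local} applies again.

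The result is a plain system, of size linear in the number of locations and edges.
Its slopes are rates or $0$. Proposition~\ref{prop:plain} concludes the proof.
For $b=\infty$, we did not use that rates and updates are integers.
\end{proof}

\subsection{Kind inference}

We use the following properties of linear arithmetic, that is,
the first-order theory of $(\R,+,<)$ with rational coefficients.
It has effective quantifier elimination,
and eliminating one variable takes polynomial time~\cite{FR75}.
Its existential fragment is in \textsc{NP}, by linear programming.

\begin{thm}[\textbf{Decidability of energy games}]\label{th:decidable}
For a regular game, one can compute quantifier-free formulae of linear arithmetic
which define $K^*$ and the canonical strategy.
Whether Alice wins from a given rational configuration is decidable in
\textsc{NExpTime}.
\end{thm}
\begin{proof}
Let $H$ be the bound of Theorem~\ref{th:tame}. By that theorem and coinduction:
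\begin{equation}\label{eq:inference}
  e\in K^*_\ell(x)\iff
  \text{some $H$-tame kind $K$ satisfies $K\subseteq F(K)$ and $e\in K_\ell(x)$}
\end{equation}
An $H$-tame kind is given by discrete data and real parameters.
The discrete data say which endpoints belong to which interval,
and give the slope and the shape of the up-set of each line.
There are finitely many choices for them.
The real parameters are the endpoints of the intervals and of the up-sets.

For fixed discrete data, $e\in K_\ell(x)$ is a quantifier-free linear formula in
$x$, $e$ and the parameters.
By~\eqref{eq:K}--\eqref{eq:N}, the condition $K\subseteq F(K)$ is a conjunction,
over the locations, of linear formulae with prefix
$\forall x\,\forall e\,\exists y$ or $\forall x\,\forall e\,\forall y$.
So~\eqref{eq:inference} defines $K^*$ in linear arithmetic,
and then~\eqref{eq:N} defines $N^*$.
Quantifier elimination gives the first claim.

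For the second claim, guess the discrete data and eliminate the three inner
variables from each conjunct.
This leaves an existential sentence of exponential size.
Theorems~\ref{th:sound} and~\ref{th:complete} conclude.
\end{proof}

\section{Mean payoff}\label{sec:mp}

In this section $b=\infty$, all guards are bounded,
and plays start from a fixed pair $(\ell_0,0)$.
We assume that every reachable pair $(\ell,x)$ has a move.
We ignore the battery, so all plays are infinite.
The \emph{weight} of a move $(y,a)$ from $(\ell,x)$ is $r_\ell(y-x)+w$.
Let $W_n(\pi)$ and $T_n(\pi)$ be the total weight and the total delay of the first
$n$ moves of a play $\pi$.

\begin{defi}[\textbf{Mean-payoff values}]
The \emph{value per move} is $\sup_\sigma\inf_\pi\liminf_n W_n(\pi)/n$,
where $\sigma$ ranges over Alice's strategies,
and $\pi$ over the plays consistent with $\sigma$.
If $T_n(\pi)\to\infty$ for all plays, the \emph{value per time unit} is defined in
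the same way, with $T_n(\pi)$ in place of $n$.
\end{defi}

The bound in Theorem~\ref{th:tame} does not depend on the weights.
We can therefore treat the value as one more real unknown.

\begin{thm}[\textbf{Computability of mean payoff}]\label{th:mp}
The value per move is rational and computable.
The value per time unit, when defined, is $\pm\infty$ or a real algebraic number,
and it is computable.
\end{thm}
\begin{proof}
For $\lambda\in\R$, let $G_\lambda$ be the energy game obtained by subtracting
$\lambda$ from all updates, and let $K^\lambda$ be its kind.
Let $\Lambda=\{\lambda\mid K^\lambda_{\ell_0}(0)\neq\emptyset\}$.
We show that the value per move is $\sup\Lambda$.

If $\lambda\in\Lambda$, then Alice can keep $W_n-\lambda n$ bounded from below.
So the value is at least $\lambda$.

Let $\lambda\notin\Lambda$, and fix a strategy $\sigma$.
Call $(\ell,x)$ \emph{hopeless} if $K^\lambda_\ell(x)=\emptyset$.
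We claim that every finite play consistent with $\sigma$ which ends in a hopeless
pair has an extension of the same sort whose additional weight in $G_\lambda$ is
at most $-1$.
By tameness, some $c\ge0$ belongs to all the non-empty sets $K^\lambda_\ell(x)$
with $x\le M$.
Let $\Delta$ bound $|r_\ell(y-x)|+|w-\lambda|$ over all moves.
If the claim fails, let Alice start from that hopeless pair with charge
$c+\Delta+1$, and follow $\sigma$ as long as the current pair is hopeless.
At these pairs her charge exceeds $c+\Delta$.
Hence the next move does not fail, and it leaves her at least $c$.
If she ever reaches a pair which is not hopeless,
she switches to the canonical strategy.
So she wins from a hopeless pair, which contradicts Theorem~\ref{th:complete}.
Iterating the claim gives a play consistent with $\sigma$ such that
$W_n<\lambda n$ for infinitely many $n$. So the value is at most $\lambda$.

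The same $H$ works in~\eqref{eq:inference} for all $\lambda$,
and $\lambda$ occurs linearly in the resulting formula.
So $\Lambda$ is effectively definable in linear arithmetic.
Its supremum is finite, since the weights of moves are bounded.
It is therefore rational and computable.

For the value per time unit, subtract $\lambda$ from all rates instead,
and replace $\lambda n$ by $\lambda T_n$.
The formula now contains products such as $\lambda x$,
so we use quantifier elimination for real closed fields~\cite{Tarski51}.
\end{proof}

\section{Instant recharges}\label{sec:undec}

We now show that regularity cannot be dropped.

\begin{thm}[\textbf{Undecidability}]\label{th:undecidable}
It is undecidable whether Alice wins from $(\ell,0,b)$ in a one-clock energy game
with finite capacity and instant recharges, even if no edge resets the clock.
\end{thm}

The kind at an instant is determined by later instants.
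We make it carry out a computation which runs backwards in time,
in ever shorter steps, towards $x=0$.
We therefore use the coordinate $t$ given by $x=16^{-t}$.

\begin{defi}[\textbf{Signal system}]
A \emph{signal} is a subset of $\R$.
A number $\delta>0$ is \emph{admissible} if $16^\delta$ is rational.
For such $\delta$, let:
\[
  \Diamond_\delta Z=\{t\mid[t-\delta,t]\cap Z\neq\emptyset\}
  \qquad\qquad
  \Box_\delta Z=\{t\mid[t-\delta,t]\subseteq Z\}
\]
\emph{Terms} are built with $\cup$, $\cap$, $\Diamond_\delta$ and $\Box_\delta$
from variables, and from intervals whose finite endpoints are integers $\le0$.
A \emph{signal system} has an integer $\tau\le0$ and finitely many variables $X$.
Each variable has an equation $X=\psi\cap[\tau,\infty)$ or
$X=\psi\cup(-\infty,\tau)$, where $\psi$ is a term.
\end{defi}

The next two lemmas are proved in Appendix~\ref{app:undec}.
The first one encodes signal systems into games.

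\begin{lem}\label{lem:encode}
From a signal system one can construct a game with finite capacity and no resets,
with a location $\ell_X$ for each variable $X$, such that
Alice wins from $(\ell_X,16^{-t},b)$ iff $t$ belongs to $X$ in the greatest
solution.
\end{lem}

The second one shows that terms can delay a signal exactly,
provided that it changes slowly.
A signal is \emph{thick} if its connected components, and those of its complement,
have length at least $1$ and the form $[c,c')\cap\R$,
where $c$ and $c'$ may be infinite.

\begin{lem}\label{lem:shift}
For each admissible $\sigma$ one can construct a term $\Sh_\sigma(X)$ and a number
$\eta>0$ such that, for all thick $Z$, all signals $Y$ and all $T\in\R$:
\begin{enumerate}
\item $\Sh_\sigma(Z)=Z+\sigma$;
\item if $Y\cap(-\infty,T)\subseteq Z$, then
  $\Sh_\sigma(Y)\cap(-\infty,T+\eta)\subseteq Z+\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:undecidable}]
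We reduce from the halting problem for deterministic two-counter machines started
with empty counters~\cite{Minsky67}.
Let $\mu=\log_{16}2$ and $\nu=\log_{16}3$.
We store a counter value $j$ as $j\mu\bmod\nu\in[0,\nu)$.
This is zero iff $j=0$, since $\mu/\nu$ is irrational.
To increment, add $\mu-\nu$; to decrement, add $-\mu$.
In both cases, then add $\nu$ if the result is negative.

This gives a machine with two registers $a_1,a_2$, initially $0$,
which stay in $(-1,1)$.
Its \emph{case} $c=(q,s_1,s_2)$ consists of its state and the signs of the
registers.
The case determines the next state, and the numbers
$\gamma_{c,1},\gamma_{c,2}\in\{0,\mu-\nu,-\mu,\nu\}$ to be added to the registers.
We let the halting state loop.
Let $(q^n,a^n_1,a^n_2)_{n\ge0}$ be the run, put $t_n=12n-7$, and define:
\[
  P=\bigcup_n[t_n,t_n+3)\qquad
  A_i=\bigcup_n[t_n+a^n_i,t_n+3)\qquad
  Q_q=\bigcup_{n\,:\,q^n=q}[t_n+4,t_n+7)
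\]
Let $S_i^+=\Diamond_{10}(P\setminus A_i)$ and
$S_i^-=\Diamond_{10}(A_i\setminus P)$,
and let $S_i^0$ be the complement of their union.
Step $n$ contributes to $S_i^+$ iff $a^n_i>0$, and to $S_i^-$ iff $a^n_i<0$.
Its contribution contains $[t_n+4,t_n+7)$ and lies within $(t_n-1,t_n+11)$.
So, for $c=(q,s_1,s_2)$, the signal
$D_c=Q_q\cap S_1^{s_1}\cap S_2^{s_2}$ is the union of the intervals
$[t_n+4,t_n+7)$ over the steps $n$ with case $c$.
For such a step, this interval meets $A_i+5+\gamma_{c,i}$ in
$[t_n+5+a^{n+1}_i,t_n+7)$. Therefore:
\begin{align*}
  P&=[-7,-4)\;\cup\;(P+12)\\
  A_i&=[-7,-4)\;\cup\;\Bigl(\Diamond_1\Bigl(\bigcup\nolimits_c
      \bigl(D_c\cap(A_i+5+\gamma_{c,i})\bigr)\Bigr)+7\Bigr)\\
  Q_q&=I_q\;\cup\;\bigcup\nolimits_{c\text{ leading to }q}(D_c+12)
\end{align*}
where $I_q$ is $[-3,0)$ for the initial state, and is empty otherwise.
All the signals that are shifted here are thick.

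We turn these identities into a signal system with $\tau=-7$.
Take variables for $P$, $A_i$, $Q_q$ and for their complements.
Push complements inwards: they exchange $\cup$ with $\cap$ and $\Diamond$ with
$\Box$, and they commute with shifts.
Then replace each shift by $\sigma$ with $\Sh_\sigma$.
Finally, intersect the right-hand sides for $P,A_i,Q_q$ with $[-7,\infty)$,
and add $(-\infty,-7)$ to those for the complements.

Complements of thick signals are thick.
So, by Lemma~\ref{lem:shift}(1), the intended signals form a solution,
which is contained in the greatest one.
The two solutions agree below $-7$.
Suppose that they agree below $T$.
Then they agree below $T$ on every subterm,
because no operator looks at larger values of $t$.
Every occurrence of a variable lies under some $\Sh_\sigma$.
So, by Lemma~\ref{lem:shift}(2), they agree below $T+\eta$,
for a fixed $\eta>0$. Hence they are equal.

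To the game of Lemma~\ref{lem:encode}, add a non-urgent location $\ell$ of Alice
with rate $0$.
Give it one edge, with guard $x>0$ and update $0$,
to the location of $Q_{\mathrm{halt}}$.
Alice wins from $(\ell,0,b)$ iff $Q_{\mathrm{halt}}\neq\emptyset$,
that is, iff the machine halts.
\end{proof}

\section{Conclusions and Related work}\label{sec:related}

We have shown that one-clock energy games are decidable,
that their kinds and canonical strategies can be computed,
and that their mean-payoff values can be computed exactly.
Instant recharges of a finite battery make the problem undecidable.
We have not proved a lower bound matching \textsc{NExpTime},
nor treated the variant in which Alice must also make time diverge.

The plan of Sections~\ref{sec:kinds} and~\ref{sec:comput} is taken
from~\cite{BCM17}: a kind defined as a greatest fixed point,
a canonical partner obtained by strengthening guards,
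and inference inside a smaller family of kinds.
That paper has no weights, and its descending iteration stops because there are
finitely many zones.
Fixed points over zones for timed games go back to Maler, Pnueli and
Sifakis~\cite{MPS95}.
Brenguier, Cassez and Raskin~\cite{BCR14} use a fixed-point iteration as a
semi-algorithm for timed energy games with any number of clocks,
and identify a class of games on which it terminates.
Theorem~\ref{th:tame} allows us to avoid the iteration.

After~\cite{BFLMS08}, the one-player, one-clock lower-bound problem with discrete
updates was studied in~\cite{BFLM10}.
With four clocks that problem is undecidable~\cite{BLM14}.
Mean-payoff games are undecidable with three clocks,
and decidable with one clock and binary rates~\cite{GJKT16}.

Our technique is closest to work on one-clock games with a reachability objective.
Eliminating rates one at a time, starting from an extreme one,
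is an idea of Bouyer, Larsen, Markey and Rasmussen~\cite{BLMR06}.
It was extended to negative weights in~\cite{BGHLM22}.
For non-negative weights, Hansen, Ibsen-Jensen and Miltersen~\cite{HIM13} bound
the number of pieces of the value function independently of the weights.
Proposition~\ref{prop:plain} is an analogue of these results for greatest fixed
points, which also keeps track of strict inequalities.
We know of no earlier counterpart of Proposition~\ref{prop:level} and
Lemma~\ref{lem:levels}, which deal with the finite battery.

Monmege, Parreaux and Reynier~\cite{MPR25} compute the value of all one-clock
reachability games with integer weights.
Consider a non-blocking energy game with $b=\infty$.
If Bob may stop the play after every delay and every update,
and he minimises the accumulated weight,
then the value is the negative of the infimum of the winning charges.
That infimum should therefore be credited to them.
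For $b=\infty$, we add the exact winning set, boundary included,
and the uniform bound on which Theorem~\ref{th:mp} rests.
With two clocks, the value problem for reachability games is
undecidable~\cite{GOVW}.

Finally, storing a counter as a multiple of an irrational rotation follows
Miller's undecidability proof for timed automata with irrational
constants~\cite{Miller00}.
Our games have only integer constants.
The irrational numbers arise as logarithms of ratios of rates.

\appendix

\section{Proofs for Section~\ref{sec:comput}}\label{app:comput}

Fix a waiting system on $J$, with greatest solution $K$.
We treat both propositions together,
by putting $\gamma=\infty$ for a plain system and $\gamma=0$ for a level one.
As in Lemma~\ref{lem:basic}, every $K_v(x)$ is an up-set.
Let $f_v(x)=\inf K_v(x)\in[-\infty,\infty]$.
Unions and intersections of up-sets correspond to infima and suprema of these
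numbers.

We say that $v$ is \emph{low} at $x$ if $f_v(x)<\gamma$.
An arc $(u,w)$ of $v$ is \emph{tight} at $x$ if $f_v(x)=f_u(x)+w$.
We call $v$ \emph{affine} on an interval if there $f_v$ is constantly $\infty$,
constantly $-\infty$, or an affine function whose slope is a slope of the system.

All the proofs below enlarge $K$ to some $K'\supseteq K$,
and conclude $K'=K$ by coinduction.
By monotonicity, it suffices to check that the \emph{added} elements belong to the
right-hand sides evaluated at $K'$.
We often use that, for a wait node $v$ and $x\le y$:
\begin{equation}\label{eq:dp}
  K_v(x)=\bigl(K_v(y)-r_v(y-x)\bigr)\;\odot\;
  \bigodot\nolimits_{x\le z\le y}\bigl(K_u(z)-r_v(z-x)\bigr)
\end{equation}
The first term accounts for $S_v$ and for all instants from $y$ on.
For a line node, $K_v(x)$ equals the first term.

\begin{lem}\label{lem:full}
If $K_v(y)=\R$, then $K_v(x)=\R$ for all $x\le y$ in $J$.
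\end{lem}
\begin{proof}
Let $D=\{v\mid K_v(y)=\R\}$, and put $K'_v(x)=\R$ for $v\in D$ and $x\le y$.
Nothing is added at line nodes and $\cup$-wait nodes.
Some arc of a $\cup$-choice node in $D$ leads into $D$,
and so does every arc of a $\cap$-node or cap node in $D$.
With~\eqref{eq:dp}, this justifies the added elements.
\end{proof}

We remove the slopes in increasing order, maintaining the following invariant.

\begin{defi}[\textbf{Separation}]
Let $I\subseteq J$ be an open interval, let $A$ be a set of nodes,
and let $r\in\R$, with $r\le0$ if $\gamma=0$.
The pair $(I,A)$ is \emph{$r$-separated} if:
\begin{itemize}
\item[(S1)] every node outside $A$ is affine on $I$,
  and $f_v>-\infty$ on $I$ for every $v\in A$;
\item[(S2)] if $v\in A$ is low at $x\in I$,
  then no arc from $v$ to a node outside $A$ is tight at $x$;
\item[(S3)] if $v\in A$ is low at $x\in I$, and $v$ is a line or wait node with
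  $r_v<r$, then $v$ is a $\cup$-wait node and its arc is tight at $x$.
\end{itemize}
\end{defi}

\begin{lem}[\textbf{Slope bound}]\label{lem:slope}
If $(I,A)$ is $r$-separated and $v\in A$,
then $x\mapsto\min(f_v(x),\gamma)-rx$ is non-decreasing on $I$.
\end{lem}
\begin{proof}
Fix $y\in I$, and let $A_y$ be the set of nodes of $A$ which are low at $y$.
For $v\in A_y$, let $\zeta_v(x)=f_v(y)-r(y-x)$.
Call $(v,x)$ \emph{relevant} if $v\in A_y$, $x\in I$, $x\le y$ and
$\zeta_v(x)<\gamma$.
Then $(v,z)$ is also relevant for all $z\in[x,y]$.
It suffices to show that $f_v(x)\le\zeta_v(x)$ for all relevant pairs.
In the remaining cases the required inequality between $x$ and $y$ is immediate,
because $\gamma=\infty$ or $r\le0$.

Call $x$ \emph{critical} if $\zeta_v(x)=f_u(x)+w$ for some relevant pair $(v,x)$,
where $v$ is a $\cap$-node and $(u,w)$ is an arc of $v$ with $u\notin A$.
For such an arc, (S2) gives $f_u(y)+w<\zeta_v(y)$, and $u$ is affine.
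So there are finitely many critical points, all smaller than $y$.

Take any $x_0<y$ in $I$ with no critical point in $(x_0,y]$.
Obtain $K'$ by adding $(\zeta_v(x),\infty)$ to $K_v(x)$,
for all relevant pairs $(v,x)$ with $x\ge x_0$.
For such a pair, the inclusion
\begin{equation}\label{eq:arc}
  (\zeta_v(x),\infty)\subseteq K'_u(x)+w
\end{equation}
holds for the following arcs $(u,w)$ of $v$.
\begin{itemize}
\item Arcs with $u\in A$ and $f_u(y)+w\le f_v(y)$.
  Indeed, $\zeta_u+w\le\zeta_v$, and $(u,x)$ is relevant because $\gamma=\infty$
  or $w=0$.
\item Arcs with $u\notin A$, if $v$ is a $\cap$-node.
  Otherwise $f_u(x)+w>\zeta_v(x)$, and $(x,y)$ would contain a critical point.
\end{itemize}
So~\eqref{eq:arc} holds for every arc of a $\cap$-node.
By (S2), it also holds for every arc which is tight at $y$.
We now justify the added elements, by cases on $v$.
\begin{itemize}
\item A $\cap$-choice node is covered by~\eqref{eq:arc}.
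  A $\cup$-choice node has an arc which is tight at $y$.
\item For a cap node we have $\gamma=0$ and $f_v(y)<0$, so its arc is tight at $y$.
  By~\eqref{eq:arc}, the up-set $K'_u(x)$ contains $(\zeta_v(x),\infty)$,
  and hence $0$. So $\capop(K'_u(x))=K'_u(x)$.
\item A line or wait node with $r_v<r$ is, by (S3), a $\cup$-wait node whose arc
  is tight at $y$. We use~\eqref{eq:arc} with delay zero.
\item Let $v$ be a line or wait node with $r_v\ge r$, and let $e>\zeta_v(x)$.
  Then $e+r_v(z-x)>\zeta_v(z)$ for all $z\in[x,y]$.
  For $z=y$, this puts $e$ in the first term of~\eqref{eq:dp},
  which suffices for a line or a $\cup$-wait node.
  For a $\cap$-wait node, the other terms are covered by~\eqref{eq:arc}
  at $(v,z)$.
\end{itemize}
By coinduction, $f_v(x)\le\zeta_v(x)$ for all relevant pairs with $x\ge x_0$.

Suppose that there is a critical point, and let $x_0$ be the largest one.
For the corresponding node and arc:
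\[
  f_v(x_0)\le\zeta_v(x_0)=f_u(x_0)+w\le f_v(x_0)
\]
So $v$ is low at $x_0$ and the arc is tight there, which contradicts (S2).
Hence there are no critical points, and $x_0$ can be chosen arbitrarily.
\end{proof}

\begin{lem}[\textbf{Removing a slope}]\label{lem:peel}
Let $(I,A)$ be $r$-separated. Let $r'>r$ be such that no slope lies in $(r,r')$,
with $r'\le0$ if $\gamma=0$.
Then $I$ can be cut into at most $4n^2|O|$ pieces $I'$,
each with a set $A'\subseteq A$ such that $(I',A')$ is $r'$-separated.
\end{lem}
\begin{proof}
Let $I=(\alpha',\beta')$, and let $V_r$ be the set of line and wait nodes in $A$
with slope $r$.
We first find, for each $v\in V_r$, a real affine function $\lambda_v$ of slope
$r$ such that:
\begin{equation}\label{eq:dichotomy}
\begin{gathered}
  \text{if $v$ is low at $x\in I$, then $f_v(x)=\lambda_v(x)$,}\\
  \text{or $v$ is a $\cup$-wait node whose arc is tight at $x$.}
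\end{gathered}
\end{equation}
If $v$ is a line or a $\cap$-wait node, then $f_v(x)-rx$ is non-increasing
by~\eqref{eq:dp}.
By Lemma~\ref{lem:slope}, it is therefore constant on the points where $v$ is low.

If $v$ is a $\cup$-wait node on $u$, then on $I$:
\[
  f_v(x)-rx=\min\Bigl(c,\;\inf_{x\le z<\beta'}\bigl(f_u(z)-rz\bigr)\Bigr)
\]
where $c\in(-\infty,\infty]$ accounts for $S_v$ and the instants from $\beta'$ on.
If $u\in A$, then Lemma~\ref{lem:slope} for $u$ gives:
\[
  \min(c+rx,\,f_u(x),\,\gamma)\;\le\;f_v(x)\;\le\;\min(c+rx,\,f_u(x))
\]
So $f_v(x)=\min(c+rx,f_u(x))$ wherever $v$ is low.
We take $\lambda_v(x)=c+rx$, or any $\lambda_v$ if $c=\infty$.
If $u\notin A$, then $f_u(z)-rz$ is monotone on $I$.
If it is non-decreasing, the same choice works.
Otherwise $f_v(x)-rx$ is constant on $I$.
This proves~\eqref{eq:dichotomy}.

By Lemma~\ref{lem:slope}, for all $v\in V_r$, $u\in A$ and $o\in O$, the set
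\[
  \{x\in I\mid\min(f_u(x),\gamma)=\lambda_v(x)+o\}
\]
is an interval. Cut $I$ at the endpoints of these intervals.
If $\gamma=0$, then $r<0$, and we also cut at the zero of each $\lambda_v$.
This gives at most $2n^2|O|+n+1\le4n^2|O|$ pieces.
On a piece $I'$, if $f_u=\lambda_v+o<\gamma$ holds at one point,
then it holds at all points (recall that $O=\{0\}$ if $\gamma=0$).

Fix a piece $I'$. Let $T$ be the least subset of $A$ which contains:
\begin{itemize}
\item each $v\in V_r$ with $f_v(x)=\lambda_v(x)<\gamma$ for some $x\in I'$;
\item each $v\in A$ which, at some $x\in I'$, is low and has a tight arc into $T$.
\end{itemize}
Add the nodes to $T$ one at a time.
By induction, each $u\in T$ satisfies $f_u=\lambda_v+o$ on all of $I'$,
where $o\in O$ is the sum of the offsets along a path without repetitions from $u$
to some $v\in V_r$.
So (S1) holds for $A'=A\setminus T$.
Condition (S2) follows from the closure of $T$.
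Condition (S3) is inherited for slopes below $r$,
and it follows from~\eqref{eq:dichotomy} for slope $r$.
\end{proof}

\begin{lem}\label{lem:final}
The interval $J$ can be cut into at most $(4n^2|O|)^{m+1}$ pieces $I$ such that:
\begin{enumerate}
\item if $\gamma=\infty$, every node is affine on $I$;
\item if $\gamma=0$, the set $\{x\in I\mid f_v(x)<0\}$ is an interval,
  for every $v$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:full}, we can cut $J$ into at most $n+1$ pieces,
on each of which every $f_v$ is always or never $-\infty$.
On such a piece, let $A$ consist of the nodes of the second sort.
Let $r$ be the minimum of $0$ and of the slopes.
The resulting pair is $r$-separated, since (S3) is vacuous.
Apply Lemma~\ref{lem:peel} to the slopes in increasing order:
to all of them if $\gamma=\infty$, and to the negative ones if $\gamma=0$.
(Increasing $r$ across a range without slopes does not affect separation.)

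If $\gamma=\infty$, each final pair $(I,A)$ is $r$-separated for all large $r$.
Suppose that $f_v(y)<\infty$ for some $v\in A$ and $y\in I$.
Letting $r\to\infty$ in Lemma~\ref{lem:slope} gives $f_v(x)=-\infty$ for $x<y$,
which contradicts (S1). So $f_v=\infty$ on $I$ for all $v\in A$.

If $\gamma=0$, each final pair is $0$-separated.
So $\min(f_v,0)$ is non-decreasing for $v\in A$, and the other nodes are affine.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plain}]
Cut each piece of Lemma~\ref{lem:final}(1) at most $n$ more times,
so that every arc is either always or never tight.
Let $I=(\alpha',\beta')$ be one of the resulting pieces.
Let $D$ be the set of nodes $v$ such that $f_v$ is finite on $I$
and $f_v(x_v)\in K_v(x_v)$ for some $x_v\in I$.
It remains to show that $f_v(x)\in K_v(x)$ for all $v\in D$ and $x\in I$.
Obtain $K'$ by adding these elements, and consider $v\in D$.

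Nothing is added at a line node.
For a $\cup$-choice node, an arc which witnesses $f_v(x_v)\in K_v(x_v)$ is tight
and leads into $D$.
For a $\cap$-choice node, the tight arcs lead into $D$,
and the other arcs satisfy $f_v(x)>f_u(x)+w$.
In both cases the added elements are justified.

Let $v$ be a wait node on $u$, and let $h(x)=f_v(x)-r_vx$. On $I$ we have:
\[
  K_v(x)-r_vx=S\;\odot\;\bigodot\nolimits_{x\le z<\beta'}\bigl(K_u(z)-r_vz\bigr)
\]
where the up-set $S$ accounts for $S_v$ and the instants from $\beta'$ on.
The function $h$ is affine on the open interval $I$,
and it stays on one side of $\inf S$.
So, if it meets $\inf S$, it is constant.
\begin{itemize}
\item Let $v$ be a $\cup$-node, so that $h$ is non-decreasing.
  If $h(x_v)\in S$, then $h$ is constant, and $h(x)\in S$ for all $x$.
  Otherwise $h(x_v)\in K_u(z)-r_vz$ for some $z\in[x_v,\beta')$. Then
  $f_u(z)-r_vz\le h(x_v)\le h(z)\le f_u(z)-r_vz$.
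  So the arc is tight and $u\in D$, and delay zero justifies $f_v(x)$.
\item Let $v$ be a $\cap$-node, so that $h$ is non-increasing.
  Either $h(x)>\inf S$ or $h(x)=h(x_v)$. In both cases $h(x)\in S$.
  For $z\in[x,\beta')$ we have $h(x)\ge h(z)\ge f_u(z)-r_vz$.
  If one of these inequalities is strict, then $h(x)\in K_u(z)-r_vz$.
  Otherwise the arc is tight. Delay zero at $x_v$ then shows that $u\in D$,
  and so $h(x)\in K'_u(z)-r_vz$.
\end{itemize}
By coinduction, $K'=K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Cut each piece of Lemma~\ref{lem:final}(2) at most $2n$ more times,
so that every $f_v$ is always or never negative.
Let $I$ be one of the resulting pieces.
We show that $0\in K_v(y)$ implies $0\in K_v(x)$, for all $x\le y$ in $I$.
Then at most $n$ further cuts per piece complete the proof.

Fix $y\in I$, and let $D=\{v\mid0\in K_v(y)\}$.
Obtain $K'$ by adding $[0,\infty)$ to $K_v(x)$, for $v\in D$ and $x\le y$ in $I$.
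We need only consider nodes $v\in D$ with $f_v\ge0$ on $I$,
since nothing is added at the others.
\begin{itemize}
\item For a choice or cap node, the arcs which justify $0\in K_v(y)$ lead into
  $D$. They justify the added elements too.
\item Let $v$ be a line or wait node with $r_v\ge0$.
  Then $[0,\infty)$ is contained in the first term of~\eqref{eq:dp},
  which suffices for a line or a $\cup$-wait node.
  For a $\cap$-wait node, delay zero at $y$ gives $u\in D$,
  which covers the other terms.
\item Let $v$ be a line or wait node with $r_v<0$.
  For all $z>y$ in $I$, the negative number $r_v(z-y)$ is not in $K_v(z)$.
  Since $0\in K_v(y)$, this rules out lines and $\cap$-wait nodes.
  For a $\cup$-wait node, it shows that $0\in K_v(y)$ is witnessed neither by
  $S_v$ nor by an instant after $y$.
  So $u\in D$, and delay zero justifies the added elements.
\end{itemize}
By coinduction, $K'=K$.
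\end{proof}

\section{Proofs for Section~\ref{sec:undec}}\label{app:undec}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
For each occurrence of $\Diamond_\delta$ or $\Box_\delta$, write
$16^\delta=\lambda=1+p/q$, with $p$ and $q$ positive integers.
Let $M$ be an integer larger than $16^{-\tau}$ times the product of all these
numbers $\lambda$.
Choose the capacity $b$ so that $b\ge(p+q)M$ for all occurrences.
Let $\loc{win}$ be a location of Bob without edges.

We take a location for each occurrence of a subterm,
and let $\ell_X$ be the location of the right-hand side for $X$.
These locations are always entered with a full battery.
Unless stated otherwise, guards are $\Rp$ and updates are $0$.
\begin{itemize}
\item A variable $X$ is an urgent location with one edge, to $\ell_X$.
\item An interval is an urgent location of Alice with one edge, to $\loc{win}$.
  Its guard is the corresponding interval of clock values.
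\item A union is an urgent location of Alice, and an intersection is an urgent
  location of Bob, with an edge to each argument.
\item $\Diamond_\delta\psi$ is a non-urgent location of Alice with rate $-(p+q)$.
  An edge with guard $[0,M)$ leads to an urgent location of Bob.
  He may \emph{accept}, moving to $\psi$ with update $+b$.
  He may also \emph{object}, moving to a non-urgent location of Alice with rate
  $-p$. Its only edge leads to $\loc{win}$, with guard $\{M\}$ and update $pM-b$.
\item $\Box_\delta\psi$ is an urgent location with one edge, of update $-b$,
  to a non-urgent location of Bob with rate $p+q$.
  An edge with guard $[0,M)$ leads to an urgent location of Alice.
  She may \emph{accept}, moving to $\psi$ with update $+b$.
  She may also \emph{object}, moving to a non-urgent location of her own with rate
  $p$. Its only edge leads to $\loc{win}$, with guard $[0,M)$ and update $-pM$.
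\end{itemize}
The accepting edges are the only instant recharges.
By the choice of $b$, no delay in these gadgets exhausts or overflows the battery.

Suppose that a gadget is entered at a clock value $x$ with $\lambda x<M$,
and that its first delay ends at $y$.
For $\Diamond_\delta\psi$, an objection ends with charge
\[
  b-(p+q)(y-x)-p(M-y)+(pM-b)=q(\lambda x-y).
\]
So Alice survives it iff $y\le\lambda x$.
For $\Box_\delta\psi$, an objection completed at $z\in[y,M)$ ends with charge
\[
  (p+q)(y-x)+p(z-y)-pM=q(y-\lambda x)-p(M-z).
\]
So Alice can object successfully iff $y>\lambda x$.
Therefore, once the inner locations are substituted away, the kind equations say:
$b\in K_{\Diamond_\delta\psi}(x)$ iff $b\in K_\psi(y)$ for some
$y\in[x,\lambda x]$; and $b\in K_{\Box_\delta\psi}(x)$ iff this holds for all such
$y$. In the coordinate $t$, these are the definitions of $\Diamond_\delta$ and
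$\Box_\delta$.

Consider the facts $b\in K_\varphi(16^{-t})$ where either $\varphi$ is a whole
right-hand side, or $t$ is at least $\tau$ minus the sum of the numbers $\delta$
strictly above $\varphi$.
For a whole right-hand side and $t<\tau$, the fact is decided by the outermost
interval, both in the game and in the signal system.
Each of the other facts depends only on facts under consideration,
and it satisfies $\lambda x<M$ if $\varphi$ is a gadget.
So on these facts the two systems have the same equations.
Lemma~\ref{lem:local} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Write $16^\sigma$ as a product of $j\ge2$ rationals in $(1,16)$.
This gives $\sigma=\delta_1+\dots+\delta_j$, with admissible $\delta_i<1$. Let:
\[
  \Sh_\sigma(X)=\Box_{\delta_j}\Diamond_{\delta_j}\cdots
  \Box_{\delta_1}\Diamond_{\delta_1}X
  \qquad\qquad
  \eta=\min_i\delta_i
\]

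For item~(1), let $Z$ be thick and $\delta<1$.
The operator $\Diamond_\delta$ turns each component $[c,c')$ of $Z$ into
$[c,c'+\delta)$. Distinct components remain separated.
Then $\Box_\delta$ turns this interval into $[c+\delta,c'+\delta)$.
So $\Box_\delta\Diamond_\delta Z=Z+\delta$, which is again thick.

For item~(2), we first consider one stage.
Let $s\in\Box_\delta\Diamond_\delta Y'$ and $s-\delta\in[c,c')$,
where $c'-c\ge1>\delta$.
The point $s_1=\max(s-\delta,c+\delta)$ lies in $[s-\delta,s]$.
So $Y'$ has a point $s'\in[s_1-\delta,s_1]$, and this point satisfies:
\begin{equation}\label{eq:stage}
  s'\in[c,c')\qquad\qquad s'\le\max(s-\delta,\,c+\delta)\le s
\end{equation}
Now let $t\in\Sh_\sigma(Y)$, and suppose that $t-\sigma$ lies in a component
$[c,c')$ of the complement of $Z$.
Apply~\eqref{eq:stage} for $i=j,\dots,1$,
using at stage $i$ the interval $[c,c')+\delta_1+\dots+\delta_{i-1}$.
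We obtain a point $s'\in Y\cap[c,c')$ with:
\[
  s'\le\max(t-\delta_1,\;c+\delta_1)\le\max(t-\delta_1,\;t-\sigma+\delta_1)\le t-\eta
\]
Since $s'\in Y\setminus Z$, we have $s'\ge T$. Hence $t\ge T+\eta$.
\end{proof}

\end{document}
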